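# Relativistic Brownian Motion from a Mechanical Heat Bath: The (1+3)-Dimensional Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** The (1+3)-dimensional relativistic Fokker-Planck equation of Dunkel and Hänggi is derived from deterministic mechanics. The heat bath is an ideal gas of classical massless particles with helicity. Their collisions with the Brownian particle are Poincaré covariant, reversible, and conserve all ten Poincaré charges. Recollisions are impossible, and the Brownian particle performs an exact Markov process at every density and temperature, also in external force fields. For soft collisions with momentum transfer of order $\epsilon$, this process converges to relativistic Brownian motion with an error $O(\epsilon)$. The mechanics selects the transport (Hänggi-Klimontovich) form of the equation, even when the bath is not thermal. For a free particle in a thermal bath we also prove normal spatial diffusion at fixed $\epsilon$, and convergence of the diffusion constant.

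## I. Introduction

Relativistic Brownian motion is usually described by postulating a stochastic process with suitable symmetries (early constructions are [1,2]; see also [3] and the review [4]). For nonrelativistic particles, Holley [5] and Dürr, Goldstein and Lebowitz [6] showed how such a process emerges from collisions with an ideal gas. A relativistic counterpart is harder to obtain, because interacting covariant particle models are severely restricted [7], and because structureless point particles do not collide in three space dimensions.

In Ref. [8], Dunkel and Hänggi proposed a (1+3)-dimensional Langevin equation whose friction and noise are isotropic and constant in the rest frame of the particle. They associated three probability currents with it, named after the Ito, Stratonovich-Fisk and Hänggi-Klimontovich (HK) rules. Only the last has Jüttner's distribution [9] as its equilibrium. It gives

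$$
\partial_t f+\mathbf v\cdot\nabla_x f+\nabla_p\cdot(\mathbf F f)=\nabla_p\cdot\left(\nu\,\mathbf p f+D A^{-1}\nabla_p f\right),\qquad A^{-1}=\frac1\gamma\left(1+\frac{\mathbf p\mathbf p^\top}{m^2}\right). \tag{1}
$$

The authors pointed out that microscopic information is needed to choose among the three rules. They left open the relativistically consistent treatment of the bath particles and of their coupling to the Brownian particle.

Several works have since addressed this question. The collision model of Ref. [10] is one-dimensional, assumes independent collisions, and leaves the discretization rule to be chosen. Chacón-Acosta and Kremer [11] start from the Boltzmann equation and treat the Brownian particle as nonrelativistic. Haba [12] obtains diffusion approximations for motion in prescribed random electromagnetic fields. Petrosyan and Zaccone [13] derive a generalized Langevin equation from an oscillator bath, using a numerically fitted approximation for its modes. On the mathematical side, Eq. (1) has been motivated by symmetry [14], and a central limit theorem is known for a class of such diffusions [15]. To our knowledge, Eq. (1) has not been derived from a mechanical system.

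The present paper gives such a derivation, without a molecular chaos assumption. Section II introduces the mechanical model. In Sec. III it is reduced exactly to a linear kinetic equation. The limit leading to Eq. (1) is carried out in Sec. IV, and the mean square displacement is treated in Sec. V. Section VI summarizes the results. Two groups of estimates are deferred to the Appendices.

## II. Microscopic dynamics

We first describe a single bath particle (Sec. II A), then one collision (Sec. II B), and finally the infinite system (Sec. II C).

Units are such that $c=k_B=1$. Bold symbols denote 3-vectors, and $\langle a,b\rangle=a^0b^0-\mathbf a\cdot\mathbf b$. The Brownian particle is spinless and has mass $m$, position $\mathbf x$, 4-momentum $p=(E,\mathbf p)$, Lorentz factor $\gamma=E/m$ and velocity $\mathbf v=\mathbf p/E$. The laboratory frame is the rest frame of the bath. Expectations are written $\mathbb E$, and $C_b^\infty$ denotes the smooth functions that are bounded together with all their derivatives.

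### A. Bath particles

A bath particle, called a *quantum* for short, is a classical massless particle with helicity [16]. It has 4-momentum $q=\omega(1,\mathbf n)$ with $|\mathbf n|=1$, position $\mathbf y+\mathbf n t$, and helicity $s=\pm\lambda$, where $\lambda>0$ is fixed. Its angular momentum tensor about an event $x=(t,\mathbf x)$ has the boost and rotation parts

$$
\mathbf K=\omega\,\mathbf r,\qquad \mathbf J=\mathbf K\times\mathbf n+s\,\mathbf n,\qquad \mathbf r=\mathbf y+\mathbf n t-\mathbf x . \tag{2}
$$

Under proper Lorentz transformations, $q$ is a 4-vector, and $(\mathbf K,\mathbf J)$ transform like an electromagnetic field. The form (2) is preserved, since it states that the Pauli-Lubanski vector equals $sq$. The Liouville measure $d^3y\,d^3q$ is Poincaré invariant [16].

The position of a quantum depends on the observer [17]. An invariant locus is provided by the Lorentz scalar

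$$
\phi(x)=\mathbf J\cdot\mathbf K/s=\mathbf q\cdot\mathbf r=\langle q,x\rangle+\mathbf q\cdot\mathbf y . \tag{3}
$$

Its zero set is a null hyperplane, familiar from twistor theory [18], which we call the *front* of the quantum. Along any timelike world line,

$$
\frac{d\phi}{dt}=\omega(1-\mathbf n\cdot\mathbf v)>0 . \tag{4}
$$

Hence the Brownian particle meets a given front at most once, however it moves.

On the front, $\mathbf r$ is an impact vector $\mathbf b\perp\mathbf n$, and

$$
\mathbf J\cdot\mathbf K=0,\qquad \mathbf J^2=\mathbf K^2+\lambda^2 . \tag{5}
$$

As in electrodynamics, there is then a frame in which $\mathbf K=0$, that is, $\mathbf b=0$. Thus the Brownian particle lies on the front precisely when some inertial observer sees the two particles at the same point.

### B. Collision law

Let the Brownian particle lie on a front at the event $x$. We look for an outgoing state, marked by primes, in which its position and mass and the value of $\lambda$ are unchanged. All ten Poincaré charges are to be conserved:

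$$
p'+q'=p+q,\qquad \mathbf J'=\mathbf J,\qquad \mathbf K'=\mathbf K .
$$

The Brownian particle itself carries no angular momentum about $x$.

Equations (3) and (5) give $\phi'(x)=0$, so $\mathbf n'\perp\mathbf K$. Taking the vector product of $\mathbf J=\mathbf K\times\mathbf n'+s'\mathbf n'$ with $\mathbf K$ yields

$$
\mathbf n'=\frac{s'\mathbf J+\mathbf J\times\mathbf K}{\mathbf J^2}. \tag{6}
$$

Conversely, Eq. (5) shows that for either sign of $s'$ the vector (6) has unit length, is orthogonal to $\mathbf K$, and satisfies $\mathbf K\times\mathbf n'+s'\mathbf n'=\mathbf J$. The mass shell condition for $p'$ reads $\langle p+q,q'\rangle=\langle p,q\rangle$, which fixes $\omega'$. For $s'=s$ nothing changes. The only other solution is

$$
s'=-s,\qquad \mathbf n'=\mathbf n-\frac{2s\,\mathbf J}{\mathbf J^2},\qquad \omega'=\frac{\langle p,q\rangle}{\langle p+q,(1,\mathbf n')\rangle},\qquad \mathbf b'=\frac{\omega}{\omega'}\,\mathbf b . \tag{7}
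$$

The vector $p'=p+q-q'$ is future directed, because $\langle p',q'\rangle=\langle p,q\rangle>0$. The law (7) has the following properties.

(i) It is the unique nontrivial solution of a covariant set of conditions, which are symmetric between the incoming and outgoing states. It is therefore a Poincaré covariant involution, and it commutes with time reversal.

(ii) In a frame with $\mathbf b=0$ it describes a point collision with $\mathbf n'=-\mathbf n$. The idea that spinning particles collide at a point in one special frame is taken from chiral kinetic theory [19]. There this frame is chosen to be the center-of-mass frame, and the scattering is random. Here the incoming state determines the outcome.

(iii) The deflection angle obeys $1-\cos\theta=2\lambda^2/(\lambda^2+\omega^2\mathbf b^2)$, and the azimuth of $\mathbf n'$ is that of $\mathbf b$ turned by a right angle. Thus $\mathbf b\mapsto\mathbf n'$ maps the impact plane bijectively onto the sphere with $\mathbf n$ removed, and

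$$
\omega|\mathbf b|=\lambda\cot\frac\theta2,\qquad d^2b=\frac{\lambda^2\,d\Omega'}{\omega^2(1-\cos\theta)^2}. \tag{8}
$$

(iv) The Liouville flux through the front is proportional to $(1-\mathbf n\cdot\mathbf v)\,d^2b\,d^3q\,d^3p$. We have

$$
\int\delta^4(p+q-p'-q')\,\frac{d^3p'}{E'}\frac{d^3q'}{\omega'}\,(\cdots)=\int\frac{\omega'^2\,d\Omega'}{\langle p,q\rangle}\,(\cdots),
$$

and $\langle q,q'\rangle=\omega\omega'(1-\cos\theta)$. Equation (8) therefore gives

$$
(1-\mathbf n\cdot\mathbf v)\,d^2b\,d^3q\,d^3p=\lambda^2\frac{\langle p,q\rangle^2}{\langle q,q'\rangle^2}\,\delta^4(p+q-p'-q')\,\frac{d^3p}{E}\frac{d^3q}{\omega}\frac{d^3p'}{E'}\frac{d^3q'}{\omega'} . \tag{9}
$$

The right-hand side is Lorentz invariant and symmetric under $(p,q)\leftrightarrow(p',q')$. Collisions thus preserve the Liouville flux.

### C. Equations of motion and initial ensemble

The cross section (8) is of Rutherford type and has infinite total area. We therefore let the interaction act in a bounded window. Let $k$ and $\vartheta$ be the energy of the quantum and the deflection angle prescribed by Eq. (7), both measured in the rest frame of $p$:

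$$
k=\frac{\langle p,q\rangle}{m},\qquad 1-\cos\vartheta=\frac{m^2\langle q,q'\rangle}{\langle p,q\rangle\langle p,q'\rangle}.
$$

These invariants are unchanged under $(p,q)\leftrightarrow(p',q')$, since $\langle p,q\rangle=\langle p',q'\rangle$ and $\langle p,q'\rangle=\langle p',q\rangle$.

Fix a compact set $\mathcal C\subset(0,\infty)\times(0,\pi]$ of positive area, for example $[1,2]\times[\pi/2,\pi]$, and an energy $\epsilon>0$. The dynamics is defined by three rules.

1. The quanta move freely and do not interact with each other.
2. Between collisions, $\dot{\mathbf x}=\mathbf v$ and $\dot{\mathbf p}=\mathbf F(\mathbf x,\mathbf p)$.
3. When the Brownian particle crosses a front, the collision (7) takes place if $(k/\epsilon,\vartheta)\in\mathcal C$. Otherwise nothing happens.

These rules are deterministic, covariant and reversible. The external force $\mathbf F$ is smooth, with bounded derivatives of every order $\ge1$. This includes Lorentz forces from static fields in $C_b^\infty$, as well as harmonic traps.

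Randomness enters only through the initial data. The quanta $\xi=(\mathbf y,\mathbf q,s)$ form a Poisson ensemble $\eta$ whose intensity, for each helicity, is

$$
N(d\xi)=\tfrac12\, z\,h(\omega)\,d^3y\,d^3q . \tag{10}
$$

It is independent of the initial state of the Brownian particle. We assume that $h\ge0$ is $C^2$ on $[0,\infty)$ with $h,h',h''$ bounded, and we set

$$
h(0)=1,\qquad \beta\equiv-h'(0). \tag{11}
$$

The bath is called *thermal* if $h(\omega)=e^{-\beta\omega}$ with $\beta>0$.

## III. Exact kinetic equation

In the models of Refs. [5,6], a Markov approximation is available because fast atoms rarely collide twice. In the present model, Eq. (4) makes the corresponding statement exact.

### A. Markov property

We parametrize a collision in the rest frame of $p$, reached by a pure boost. Let $\mathbf e,\mathbf e'$ be the incoming and outgoing directions of the quantum in that frame, with solid angle elements $d\Omega,d\Omega'$. The Brownian particle receives the energy and momentum

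$$
\Delta^0=k-k',\qquad \boldsymbol\Delta=k\,\mathbf e-k'\mathbf e',\qquad k'=\frac{k}{1+k(1-\cos\vartheta)/m}. \tag{12}
$$

Boosting back to the laboratory gives

$$
\mathbf p'=\mathbf p+S\boldsymbol\Delta+\frac{\Delta^0}{m}\mathbf p,\qquad \omega=k\left(\gamma+\frac{\mathbf e\cdot\mathbf p}{m}\right),\qquad S=1+\frac{\mathbf p\mathbf p^\top}{m^2(\gamma+1)} . \tag{13}
$$

The matrix $S$ has eigenvalues $1,1,\gamma$. It satisfies $S\mathbf p=\gamma\mathbf p$ and $S^2=\gamma A^{-1}$. Define

$$
\mathcal L_\epsilon g(\mathbf p)=\frac1\gamma\int h(\omega)\,[g(\mathbf p')-g(\mathbf p)]\,d\mu_\epsilon,\qquad d\mu_\epsilon=z\lambda^2\,\mathbf 1_{\mathcal C}(k/\epsilon,\vartheta)\,\frac{dk\,d\Omega\,d\Omega'}{(1-\cos\vartheta)^2}. \tag{14}
$$

The measure $\mu_\epsilon$ is finite, rotation invariant and independent of $\mathbf p$.

**Result 1.** *For all $m,z,\lambda,\epsilon>0$ and almost every bath configuration, the motion exists for all $t\ge0$, with finitely many collisions in each bounded time interval. The pair $(\mathbf x_t,\mathbf p_t)$ is a Markov process with generator*

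$$
\mathbf v\cdot\nabla_x+\mathbf F\cdot\nabla_p+\mathcal L_\epsilon . \tag{15}
$$

To prove this, let $H(x)=\{\xi:\phi(x)<0\}$ be the set of quanta whose front has not yet reached the event $x$. By Eq. (4), $H(x)$ shrinks along timelike world lines, and only its members can collide later.

Start at an event $x_0$ and follow the collision-free trajectory $(\bar{\mathbf x}(t),\bar{\mathbf p}(t))$. Let $C_t\subset H(x_0)$ be the set of quanta whose front meets this trajectory by time $t$, with parameters in the window. For fixed $\mathbf q$, a quantum that crosses at time $t$ with impact vector $\mathbf b$ has

$$
\mathbf y=\bar{\mathbf x}(t)+\mathbf b-\mathbf n t .
$$

By Eq. (4), the map $(t,\mathbf b)\mapsto\mathbf y$ is injective, with Jacobian $1-\mathbf n\cdot\bar{\mathbf v}$. Summing over helicities, the intensity on $C_\infty$ becomes

$$
z\,h(\omega)\,(1-\mathbf n\cdot\bar{\mathbf v})\,d^2b\,d^3q\,dt=\frac{h(\omega)}{\bar\gamma}\,d\mu_\epsilon\,dt . \tag{16}
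$$

For the equality, note that $\langle p,q\rangle\,d^2b\,d^3q/\omega$ is invariant by Eq. (9), and evaluate it in the rest frame with Eq. (8). The total rate in Eq. (16) is bounded uniformly in $\mathbf p$. Consequently, the crossing times of the quanta in $C_\infty$ are almost surely distinct and locally finite.

Let $t(\xi)$ and $x(\xi)$ be the crossing time and event of $\xi\in C_\infty$. The quantum $\xi$ is the first to collide exactly when $C_{t(\xi)}$ contains no other point of $\eta$. The sets $C_{t(\xi)}$ and $H(x(\xi))$ are disjoint, so the restrictions of $\eta$ to them are independent. We now apply the Mecke formula [20, Theorem 4.1],

$$
\mathbb E\sum_{\xi\in\eta}\Phi(\xi,\eta\setminus\xi)=\int \mathbb E\,\Phi(\xi,\eta)\,N(d\xi).
$$

For the first colliding quantum $\xi_1$, its event $x_1$, and any $\Psi\ge0$, it gives

$$
\mathbb E\left[\Psi\big(\xi_1,\eta|_{H(x_1)}\big)\right]=\int_{C_\infty}N(d\xi)\,e^{-N(C_{t(\xi)})}\;\mathbb E\left[\Psi\big(\xi,\eta|_{H(x(\xi))}\big)\right]. \tag{17}
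$$

The left-hand side is restricted to the event that a collision occurs.

By Eqs. (16) and (17), the first collision has the law of the first jump of the process (15). Moreover, conditionally on that collision, the quanta in $H(x_1)$ are again Poisson with intensity $N$. They are all still in their initial free states. The scattered quantum has $\phi'(x_1)=0$, so it does not belong to $H(x_1)$ and never returns.

The argument can therefore be repeated from $(x_1,p')$, conditionally on the preceding collisions. Induction gives the law (15), and the bounded rate excludes an accumulation of collisions. This proves Result 1.

The law depends on $z$ and $\lambda$ only through $z\lambda^2$. By Eq. (8), rest-frame impact parameters are at most a constant times $\lambda/\epsilon$. The range of the interaction can thus be made arbitrarily small without changing the law of the motion.

### B. Stationary solutions

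Let $\rho(d\mathbf p)\propto e^{-\beta E}d^3p$ be the normalized Jüttner distribution.

**Result 2.** *For a thermal bath and every $\epsilon>0$, the operator $\mathcal L_\epsilon$ is bounded and self-adjoint in $L^2(\rho)$. If $\mathbf F=-\nabla V(\mathbf x)+Q\,\mathbf v\times\mathbf B(\mathbf x)$, then $e^{-\beta(E+V)}d^3x\,d^3p$ is an invariant measure.*

By Eq. (16), the flux of collisions under $\rho$ is proportional to $e^{-\beta(E+\omega)}$ times the measure (9), restricted to the window. The exponential, the measure and the window are each symmetric under $(p,q)\leftrightarrow(p',q')$. This is detailed balance. Together with the bounded rate, it proves the first claim.

The flow between collisions preserves $d^3x\,d^3p$ and $E+V$. Hence both the flow and the bounded jump part leave the stated measure invariant, and so does the full process.

## IV. Relativistic Fokker-Planck equation

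We now let $\epsilon\to0$ and increase $z\lambda^2$ so that

$$
D=\frac{8\pi^2}{3}\,z\lambda^2\epsilon^3\int_{\mathcal C}\kappa^2\cot\frac\vartheta2\,d\kappa\,d\vartheta \tag{18}
$$

stays fixed. The mass $m$ and the function $h$ are also fixed, so the Brownian particle remains fully relativistic. We take $0<\epsilon\le\epsilon_0$, with $\epsilon_0$ arbitrary. Constants $C,c>0$, and those implied by $O(\cdot)$, are independent of $\epsilon$ and $\mathbf p$.

### A. Soft-collision limit

The total mass of $\mu_\epsilon$ is $O(\epsilon^{-2})$, and Eq. (18) says that $\int k^2(1-\cos\vartheta)\,d\mu_\epsilon=3D$. From Eq. (12), each of the quantities

$$
\tfrac12\boldsymbol\Delta^2,\qquad k\,\mathbf e\cdot\boldsymbol\Delta,\qquad m\Delta^0
$$

equals $k^2(1-\cos\vartheta)+O(\epsilon^3)$. Rotation invariance then gives

$$
\begin{aligned}
&\int\boldsymbol\Delta\,d\mu_\epsilon=\int k\boldsymbol\Delta\,d\mu_\epsilon=0, &&\int\Delta^i\Delta^j\,d\mu_\epsilon=2D\delta^{ij}+O(\epsilon),\\
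&\int k\,e^i\Delta^j\,d\mu_\epsilon=D\delta^{ij}+O(\epsilon), &&\int\Delta^0\,d\mu_\epsilon=\frac{3D}{m}+O(\epsilon).
\end{aligned} \tag{19}
$$

By Eq. (13), the increment $\delta\mathbf p=\mathbf p'-\mathbf p$ is $O(\epsilon\gamma)$, and

$$
h(\omega)=1-\beta k\left(\gamma+\frac{\mathbf e\cdot\mathbf p}{m}\right)+O(\epsilon^2\gamma^2).
$$

Inserting this expansion and using Eq. (19), we obtain

$$
\begin{aligned}
\frac1\gamma\int h\,\delta\mathbf p\,d\mu_\epsilon&=-\frac{\beta D}{m\gamma}S\mathbf p+\frac{3D}{m^2\gamma}\mathbf p+O(\epsilon\gamma^2),\\
\frac1\gamma\int h\,\delta\mathbf p\,\delta\mathbf p^\top d\mu_\epsilon&=\frac{2D}{\gamma}S^2+O(\epsilon\gamma^2),\\
\frac1\gamma\int h\,|\delta\mathbf p|^3\,d\mu_\epsilon&=O(\epsilon\gamma^2).
\end{aligned} \tag{20}
$$

Recall that $S\mathbf p=\gamma\mathbf p$ and $S^2=\gamma A^{-1}$, and note that $\partial_j(A^{-1})^{ij}=3p^i/(m^2\gamma)$. The limiting operator is therefore

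$$
\mathcal L_0g=D\,\nabla\cdot(A^{-1}\nabla g)-\nu\,\mathbf p\cdot\nabla g,\qquad \nu=\frac{\beta D}{m}. \tag{21}
$$

Its adjoint is the right-hand side of Eq. (1).

On the segment from $\mathbf p$ to $\mathbf p'$, the Lorentz factor is at most $C\gamma$. Taylor's formula and Eq. (20) thus give, for each $n\ge0$,

$$
\max_{1\le j\le3}|\nabla^jg|\le\gamma^n\ \text{ everywhere}\quad\Longrightarrow\quad|(\mathcal L_\epsilon-\mathcal L_0)g|\le C_n\,\epsilon\,\gamma^{n+2}. \tag{22}
$$

Three comments are in order.

(i) When written as Ito equations, the three currents of Ref. [8] have the drift $-\nu\mathbf p+\alpha D\mathbf p/(m^2\gamma)$. The values are $\alpha=0$ (Ito), $\alpha=3/2$ (Stratonovich-Fisk) and $\alpha=3$ (HK). The mechanics gives $\alpha=3$. By Eq. (13), this term is the recoil energy $\Delta^0$ of the rest frame, boosted into the laboratory.

(ii) Thermal equilibrium of the bath was not used. Every admissible $h$ leads to the HK form. If $h'(0)<0$, the Einstein relation $T=D/(m\nu)$ holds with $T=-1/h'(0)$. The Lorentz invariant bath $h\equiv1$ yields the frictionless diffusion of Ref. [1].

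(iii) Soft collisions sample the bath near $q=0$, where its phase space density is the same for all observers. This is the origin of the isotropic, velocity-independent rest-frame noise postulated in Ref. [8].

### B. Convergence of the motion

Denote the mechanical process by $Z^\epsilon_t=(\mathbf x^\epsilon_t,\mathbf p^\epsilon_t)$. Let $Z^0_t$ be the diffusion governed by Eq. (1), that is, the solution of the Ito equation

$$
d\mathbf x=\mathbf v\,dt,\qquad d\mathbf p=\left(\mathbf F-\nu\mathbf p+\frac{3D}{m^2\gamma}\mathbf p\right)dt+\sqrt{\frac{2D}{\gamma}}\;S\,d\mathbf W . \tag{23}
$$

**Result 3.** *(a) Let both processes start at the same point. For every admissible $h$ and $\mathbf F$, the process $Z^\epsilon$ converges in law to $Z^0$ in the Skorokhod space of paths. For $g\in C_b^\infty(\mathbb R^6)$ and $t_*<\infty$,*

$$
\sup_{t\le t_*}\left|\mathbb E\,g(Z^\epsilon_t)-\mathbb E\,g(Z^0_t)\right|\le C\epsilon . \tag{24}
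$$

*(b) Let the bath be thermal and $\mathbf F=0$. Let the common initial momentum distribution have a bounded density with respect to $\rho$. Then, for $g\in C_b^\infty(\mathbb R^3)$,*

$$
\sup_{t\ge0}\left|\mathbb E\,g(\mathbf p^\epsilon_t)-\mathbb E\,g(\mathbf p^0_t)\right|\le C\epsilon . \tag{25}
$$

The coefficients of Eq. (23) are globally Lipschitz, so its martingale problem is well posed. The diffusion approximation theorem [21, Chap. 7, Theorem 4.1] then gives convergence in law, provided that the drift and covariance rates converge and the jump sizes vanish, locally uniformly. These conditions follow from Eq. (20) and $\delta\mathbf p=O(\epsilon\gamma)$.

For the rates, let $P_t$ be the semigroup of Eq. (23). Apply Dynkin's formula to $(P_{t-t'}g)(Z^\epsilon_{t'})$. The transport terms cancel, leaving

$$
\mathbb E\,g(Z^\epsilon_t)-\mathbb E\,g(Z^0_t)=\int_0^t\mathbb E\left[\big((\mathcal L_\epsilon-\mathcal L_0)P_{t-t'}g\big)(Z^\epsilon_{t'})\right]dt' . \tag{26}
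$$

Appendix A 1 shows that, on bounded time intervals, the derivatives of $P_tg$ are bounded and $\mathbb E\,\gamma^2$ is bounded uniformly in $\epsilon$. Equation (22) with $n=0$ now gives Eq. (24).

In case (b), Appendix A 2 provides a constant $a>0$ such that

$$
\left|\nabla^j\Big(P_tg-\int g\,d\rho\Big)\right|\le Ce^{-at}\gamma^5,\qquad 0\le j\le3,\quad t\ge0 . \tag{27}
$$

By Result 2, the initial bound on the density with respect to $\rho$ persists for all times. The integrand in Eq. (26) is therefore at most $C\epsilon\,e^{-a(t-t')}\int\gamma^7d\rho$, which proves Eq. (25).

## V. Mean square displacement

The diffusion constant involves the limit $t\to\infty$ at fixed $\epsilon$, and so requires a separate argument. In this section the bath is thermal, $\mathbf F=0$, $\mathbf x_0=0$, and $\mathbf p_0$ is distributed according to $\rho$. For $\epsilon\ge0$ we define

$$
D^x_\epsilon=\lim_{t\to\infty}\frac{\mathbb E\,|\mathbf x^\epsilon_t|^2}{6t}.
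$$

**Result 4.** *For every $\epsilon>0$, the limit exists and $0<D^x_\epsilon<\infty$. As $R\to\infty$, the rescaled path $R^{-1/2}\mathbf x^\epsilon_{Rt}$ converges in law to a Wiener process with diffusion constant $D^x_\epsilon$. Furthermore,*

$$
|D^x_\epsilon-D^x_0|\le C\epsilon . \tag{28}
$$

Write $(\mathbf f,\mathbf g)=\int\mathbf f\cdot\mathbf g\,d\rho$ and $\mathcal E_\epsilon(\mathbf g)=-(\mathbf g,\mathcal L_\epsilon\mathbf g)$. Let $\mathcal H$ be the space of square integrable radial vector fields $\mathbf g=\varphi(|\mathbf p|)\,\mathbf p$. It contains $\mathbf v$, and it is invariant under $\mathcal L_\epsilon$ by rotation symmetry. For $\mathbf g\in\mathcal H$, the spectral theorem gives

$$
\|\mathbf g\|_{-1}^2\equiv\int_0^\infty(\mathbf g,e^{t\mathcal L_\epsilon}\mathbf g)\,dt=\sup_{\mathbf f\in\mathcal H}\left[2(\mathbf g,\mathbf f)-\mathcal E_\epsilon(\mathbf f)\right].
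$$

By stationarity,

$$
\mathbb E|\mathbf x^\epsilon_t|^2=2\int_0^t(t-t')\,(\mathbf v,e^{t'\mathcal L_\epsilon}\mathbf v)\,dt' .
$$

The correlation function is positive, so monotone convergence gives $3D^x_\epsilon=\|\mathbf v\|^2_{-1}>0$.

In Appendix B 1 we show that, uniformly in $0<\epsilon\le\epsilon_0$,

$$
\mathcal E_\epsilon(\mathbf f)\ge c\int|\mathbf f|^2\gamma^{-4}\,d\rho,\qquad \mathbf f\in\mathcal H . \tag{29}
$$

It follows that

$$
\|\mathbf g\|_{-1}^2\le C\int|\mathbf g|^2\gamma^4\,d\rho , \tag{30}
$$

and in particular that $D^x_\epsilon<\infty$.

The momentum process is reversible by Result 2 and ergodic by Appendix B 2. For such a process, the Kipnis-Varadhan theorem [22] states that the time integral of a centered $L^2$ function with finite norm $\|\cdot\|_{-1}$ is a martingale with stationary increments, up to a term negligible on the diffusive scale. It therefore satisfies the invariance principle. Applying this to the three components of $\mathbf v$, and using isotropy, gives the Wiener limit.

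To prove Eq. (28), put $\boldsymbol\psi=\int_0^\infty P_t\mathbf v\,dt\in\mathcal H$. By Eq. (27), this function and its first three derivatives are $O(\gamma^5)$. It satisfies $\mathcal L_0\boldsymbol\psi=-\mathbf v$ and $3D^x_0=(\mathbf v,\boldsymbol\psi)$. By Eq. (22), the remainder

$$
\mathbf u=(\mathcal L_\epsilon-\mathcal L_0)\boldsymbol\psi\in\mathcal H
$$

is $O(\epsilon\gamma^7)$. Since $\mathbf v=-\mathcal L_\epsilon\boldsymbol\psi+\mathbf u$, we find

$$
3D^x_\epsilon=\mathcal E_\epsilon(\boldsymbol\psi)+2(\boldsymbol\psi,\mathbf u)+\|\mathbf u\|_{-1}^2=3D^x_0+(\boldsymbol\psi,\mathbf u)+\|\mathbf u\|^2_{-1}.
$$

The last two terms are $O(\epsilon)$ and, by Eq. (30), $O(\epsilon^2)$. This completes the proof.

Result 4 may be compared with the formula $D^x\simeq1/[\nu(\chi+6)]$, where $\chi=\beta m$, which was fitted in Ref. [8] to simulations with the Ito rule. Integration by parts gives

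$$
(\mathbf v,\mathbf p)=\frac3\beta,\qquad \mathcal E_0(\mathbf p)=D\int\operatorname{tr}A^{-1}\,d\rho\le3D\left(1+\frac1\chi\right).
$$

The Cauchy-Schwarz inequality for $\mathcal E_0$ reads $(\mathbf v,\mathbf p)^2\le(\mathbf v,\boldsymbol\psi)\,\mathcal E_0(\mathbf p)$. Hence $D^x_0\ge1/[\nu(\chi+1)]$. For small $\epsilon$, the mechanical particle therefore diffuses faster than the fitted formula predicts, by a factor of nearly six or more when $\chi\ll1$.

## VI. Summary

We have constructed a (1+3)-dimensional heat bath whose coupling to a massive particle is deterministic, reversible and Poincaré covariant. Once the bath particles are massless and carry helicity, the conservation laws determine the collision law. Each bath particle can act only on its front, which a timelike world line crosses at most once. This makes the reduced dynamics exactly Markovian.

For soft collisions, the reduced dynamics converges to the relativistic Brownian motion of Ref. [8], with the coefficients given in Eqs. (18) and (21). The transport form of the current and the Einstein relation are consequences of the mechanics. For a free particle in a thermal bath, the approximation also holds for the momentum at all times and for the spatial diffusion constant.

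The bath considered here is classical and ideal, and the collision window is part of the model. Other regimes, such as grazing collisions with quanta of thermal energy, are not covered and need not lead to isotropic noise. Whether an exact reduction exists for massive or mutually interacting bath particles remains open.

## Appendix A: Estimates for the Fokker-Planck limit

### 1. Finite times

The coefficients of Eq. (23) are smooth, and all their derivatives of order $\ge1$ are bounded. For the noise matrix this holds because its $j$th derivatives are $O(\gamma^{1/2-j})$. For such equations, the derivatives of the solution with respect to its starting point have bounded moments on bounded time intervals, uniformly in that point [23, Chap. 4]. Thus, for $g\in C_b^\infty$, the function $P_tg$ solves the backward equation and has bounded spatial derivatives for $t\le t_*$.

At fixed $\epsilon$, the number of collisions up to time $t_*$ is dominated by a Poisson variable, and each collision multiplies $\gamma$ by at most a constant. Between collisions, $|\mathbf F|\le C\gamma$, because $|\mathbf x_t|\le|\mathbf x_0|+t_*$. All moments of $\sup_{t\le t_*}\gamma$ are therefore finite. This justifies Dynkin's formula for functions of polynomial growth.

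For a bound uniform in $\epsilon$, use $\int\boldsymbol\Delta\,d\mu_\epsilon=0$ and $|h(\omega)-1|\le C\epsilon\gamma$. They give

$$
\int h\,\delta\mathbf p\,d\mu_\epsilon=S\int(h-1)\boldsymbol\Delta\,d\mu_\epsilon+\frac{\mathbf p}{m}\int h\,\Delta^0d\mu_\epsilon=O(\gamma^2).
$$

Also $\int h\,|\delta\mathbf p|^2d\mu_\epsilon=O(\gamma^2)$. Hence

$$
\mathcal L_\epsilon\gamma^2=\frac1{m^2\gamma}\int h\left(2\mathbf p\cdot\delta\mathbf p+|\delta\mathbf p|^2\right)d\mu_\epsilon\le C\gamma^2 .
$$

The force term obeys the same bound. Gronwall's inequality yields $\sup_{t\le t_*}\mathbb E\,\gamma^2\le C$.

### 2. Long times

Let the bath be thermal and $\mathbf F=0$. The measure $\rho$ is invariant under $P_t$, by Results 2 and 3(a). The momentum diffusion is elliptic with smooth coefficients, so its transition density is continuous and positive. Moreover,

$$
\mathcal L_0\gamma^2=\frac{2}{m^2}\left[D\operatorname{tr}A^{-1}+\Big(\frac{3D}{m^2\gamma}-\nu\Big)\mathbf p^2\right]\le-\nu\gamma^2+C .
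$$

These two facts imply exponential ergodicity with weight $\gamma^2$ [24, Theorem 6.1]. That is, $U(t,\mathbf p)=P_tg(\mathbf p)-\int g\,d\rho$ satisfies $|U|\le Ce^{-at}\gamma^2$.

To bound the derivatives, fix $t\ge1$ and $\mathbf p$, and introduce local coordinates

$$
\tilde t=t+\frac\tau\gamma,\qquad \tilde{\mathbf p}=\mathbf p+\frac{S\mathbf w}{\gamma},\qquad -1\le\tau\le0,\quad|\mathbf w|\le\frac m4 .
$$

Here $S$, $E$ and $\gamma$ are evaluated at $\mathbf p$, and $\tilde\gamma=\gamma(\tilde{\mathbf p})$ satisfies $|\tilde\gamma-\gamma|\le1/4$. We use $S^{-2}=1-\mathbf p\mathbf p^\top/E^2$ and $S^{-1}\tilde{\mathbf p}=(\mathbf p+\mathbf w)/\gamma$. The backward equation becomes a parabolic equation in $(\tau,\mathbf w)$, with diffusion matrix and drift

$$
\frac{D\gamma}{\tilde\gamma}\left(1+\frac{\mathbf p\mathbf w^\top+\mathbf w\mathbf p^\top+\mathbf w\mathbf w^\top}{E^2}\right),\qquad \left(\frac{3D}{m^2\tilde\gamma}-\nu\right)\frac{\mathbf p+\mathbf w}{\gamma}.
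$$

The matrix added to the identity has norm at most $9/16$. The equation is therefore uniformly parabolic. Its coefficients and all their derivatives are bounded uniformly in $\mathbf p$.

Interior Schauder estimates [25, Chap. 8] now bound $\nabla_w^jU$ at $(\tau,\mathbf w)=(0,0)$ by a constant times the supremum of $|U|$ on the cylinder. This supremum is at most $Ce^{-at}\gamma^2$. Since $\nabla_p=\gamma S^{-1}\nabla_w$ and $\|S^{-1}\|\le1$, Eq. (27) follows for $t\ge1$. For $t\le1$ it follows from Appendix A 1.

## Appendix B: Dirichlet form of the collision operator

For a thermal bath, detailed balance gives

$$
\mathcal E_\epsilon(\mathbf f)=\frac12\int\frac{d\rho}{\gamma}\int h(\omega)\,|\mathbf f(\mathbf p')-\mathbf f(\mathbf p)|^2\,d\mu_\epsilon , \tag{B1}
$$

and likewise for scalar functions.

### 1. Lower bound

Fix $\mathbf p\ne0$, and let $\Pi$ be the projector onto the plane orthogonal to $\mathbf p$. By Eq. (13), $\Pi\mathbf p'=\Pi\boldsymbol\Delta$ and $|\mathbf p'|\le C\gamma$. For $\mathbf f\in\mathcal H$, the vector $\mathbf f(\mathbf p')$ lies on the line spanned by $\mathbf p'$. The distance of $\mathbf f(\mathbf p)$ from that line gives

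$$
|\mathbf f(\mathbf p')-\mathbf f(\mathbf p)|\ge|\mathbf f(\mathbf p)|\,\frac{|\Pi\mathbf p'|}{|\mathbf p'|}\ge c\,|\mathbf f(\mathbf p)|\,\frac{|\Pi\boldsymbol\Delta|}{\gamma}.
$$

In Eq. (B1), keep only the directions with $1+\mathbf e\cdot\mathbf p/|\mathbf p|\le1/\gamma$. They fill the solid angle $2\pi/\gamma$. For these directions, Eq. (13) and $\gamma(1-|\mathbf v|)\le1$ give $\omega\le2k$, so that $h(\omega)\ge c$.

At fixed $\mathbf e,k,\vartheta$, the vector $\boldsymbol\Delta$ runs over a circle of radius $k'\sin\vartheta$ as the azimuth of $\mathbf e'$ varies. The trace of $\Pi$ on any plane is at least one. The azimuthal average of $|\Pi\boldsymbol\Delta|^2$ is therefore at least $\tfrac12k'^2\sin^2\vartheta$.

Finally, $k'\ge ck$, and $\int k^2\sin^2\vartheta\,d\mu_\epsilon$ is a positive constant independent of $\epsilon$. We collect the factor $\gamma^{-1}$ in Eq. (B1), the factor $\gamma^{-1}$ from the solid angle, and the factor $\gamma^{-2}$ from $|\mathbf p'|^2$. This gives Eq. (29).

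### 2. Ergodicity

Suppose that $\mathcal E_\epsilon(g)=0$ for a scalar $g\in L^2(\rho)$. Lift $g$ to the proper orthochronous Lorentz group by setting $\tilde g(\Lambda)=g\big(\Lambda(m,\mathbf 0)\big)$. The function $\tilde g$ is invariant under right multiplication by rotations.

Since $h>0$ and $\mu_\epsilon$ is rotation invariant, Eq. (B1) and Fubini's theorem provide a boost $\Lambda_1\ne1$ with $\tilde g(\Lambda\Lambda_1)=\tilde g(\Lambda)$ for almost every $\Lambda$. Products of rotations with two copies of $\Lambda_1$ give all boosts of up to twice its rapidity. The rotations and $\Lambda_1$ therefore generate the whole group. Hence $g$ is constant almost everywhere, and the momentum process is ergodic.
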